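\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}

\title{Resurgent Star-Products as Diagonals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof that algebro-resurgent germs are closed under the Borel dual of the star-product. The product is written as an iterated diagonal, so that only integrals over closed loops in the complex plane have to be continued.
\end{abstract}

\maketitle

\section*{Introduction}
In $1898$, {\sc Borel} explained {\sc Hadamard}'s theorem on the multiplication of singularities by a picture: the contour of integration is an elastic thread, the singular points are moving pins, and the integral can be continued as long as the pins do not collide~\cite{Borel,Hadamard}. The same picture underlies the study of convolution in {\sc \'Ecalle}'s resurgence theory~\cite{Ecalle}.

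{\sc Garay}, {\sc de Goursac} and {\sc van Straten} brought these ideas to deformation quantisation~\cite{GGS}. They call a germ \emph{algebro-resurgent} if its singular points, on all sheets together, form an algebraic subvariety. Their main theorem says that this property is preserved by the $*$-product, the Borel transform of the normal star-product. Their argument combines an integral over vanishing cycles with stratification theory.

{\sc Li}, {\sc Sauzin} and {\sc Sun} showed that this integral formula is incorrect, and gave a correct formula together with the only complete proof known to us~\cite{LSS}. Their formula has a Hadamard part, an integral over circles, and a convolution part, an integral over a simplex. They continue the two parts separately, adapting the techniques of contour deformation used in resurgence theory. In \cite{Sauzin,LSS_Hadamard}, such deformations are constructed as flows of explicit non-autonomous vector fields.

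The purpose of this paper is to give a simpler proof, for any number of degrees of freedom. It rests on two observations. First, after multiplication by a fixed logarithm, a convolution becomes a diagonal of a power series. Thus only one operation has to be studied, and its contour is closed. This removes the end points of the convolution integral, which are troublesome because they may lie on the singular set for all values of the parameters. Second, the thread need not follow the pins. Once it has been pushed out of a small disc around each pin, it can stay fixed while the parameters range over a ball, and this ball does not depend on the thread. No vector field, isotopy or stratification is needed, and we use no result of \cite{GGS} or \cite{LSS}.

The ingredients have a history. Our formula is a rearrangement of that of \cite{LSS}, where one also integrates one variable at a time. Trading a segment for a loop by means of a logarithm is a classical device, familiar from \'Ecalle's majors and minors. The ramification of integrals with algebraic singular support was studied by {\sc Nilsson} and {\sc Leray}~\cite{Nilsson,Leray}. More recently, {\sc Pochekutov} has continued diagonals of rational functions by means of Thom's isotopy theorem~\cite{Pochekutov}, and {\sc Nikolaev} has given a geometric theory of convolution in one variable~\cite{Nikolaev}.

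\section{The Heisenberg algebra and its {\sc Borel} dual}

Let $q=(q_1,\dots,q_n)$ and $p=(p_1,\dots,p_n)$. In multi-index notation, the normal product on $\C[[t,q,p]]$ is
\[ f\star g=\sum_{k\in\Z_{\ge0}^n}\frac{t^{|k|}}{k!}\,\partial_p^kf\;\partial_q^kg. \]
The formal Borel transform $\beta:\C[[t,q,p]]\to\C[[\xi,q,p]]$ replaces $t^a$ by $\xi^a/a!$, and the dual product is $f*g:=\beta(\beta^{-1}f\star\beta^{-1}g)$. Thus, for
\[ f=\sum_{a\ge0} f_a(q,p)\frac{\xi^a}{a!},\qquad g=\sum_{b\ge0} g_b(q,p)\frac{\xi^b}{b!}, \]
we have
\begin{equation}\label{E::star}
f*g=\sum_{a,b,k}\frac{\partial_p^kf_a\;\partial_q^kg_b}{k!}\;\frac{\xi^{a+b+|k|}}{(a+b+|k|)!}.
\end{equation}

\section{Diagonal formula for the $*$-product}

All series in this section are formal. Let $h=\sum h_{ab}(w)x^ay^b$, where $x,y$ are single variables and $w$ is a list of parameters. Two operations replace the pair $(x,y)$ by one variable $\eta$:
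\[ Dh:=\sum_{a}h_{aa}(w)\,\eta^a,\qquad Mh:=\sum_{a,b}\frac{a!\,b!}{(a+b)!}\,h_{ab}(w)\,\eta^{a+b}. \]
The first is the \emph{diagonal}. The second is a convolution: it merges $\frac{x^a}{a!}\frac{y^b}{b!}$ into $\frac{\eta^{a+b}}{(a+b)!}$.

\subsection*{Convolution as a diagonal}
Put
\[ \ell(y):=-\frac{\log(1-y)}{y}=\sum_{j\ge0}\frac{y^j}{j+1}. \]
\begin{proposition}\label{P::merge}
For every $h\in\C[[x,y,w]]$ one has
\[ Mh=\partial_\eta\Big(\eta\, D\big[\ell(y)\,h(x,x(y-1),w)\big]\Big). \]
\end{proposition}
\begin{proof}
It is enough to take $h=x^ay^b$. The series in square brackets is then $x^{a+b}(y-1)^b\ell(y)$. Its diagonal is $\eta^{a+b}$ times the coefficient of $y^{a+b}$ in $(y-1)^b\ell(y)$, which is
\[ \sum_{j=0}^b\binom bj\frac{(-1)^j}{a+j+1}=\int_0^1s^a(1-s)^b\,ds=\frac{a!\,b!}{(a+b+1)!}. \]
The operator $\partial_\eta\,\eta$ multiplies the result by $a+b+1$.
\end{proof}

\subsection*{The formula for $n$ degrees of freedom}
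Now let $x=(x_1,\dots,x_n)$ and $y=(y_1,\dots,y_n)$. For $f,g\in\C[[\xi,q,p]]$, set
\[ H:=f(\eta_0,q,p+y)\;g(\eta_{n+1},q+x,p). \]
\begin{proposition}\label{P::formula}
One has
\[ f*g=M^{n+1}D^nH. \]
Here the $j$-th diagonal replaces $(x_j,y_j)$ by $\eta_j$, and the $n+1$ convolutions successively merge $\eta_0,\dots,\eta_{n+1}$ into the single variable $\xi$.
\end{proposition}
\begin{proof}
By Taylor's formula,
\[ H=\sum_{a,b,k,l}\partial_p^kf_a\;\partial_q^lg_b\;\frac{\eta_0^a}{a!}\,\frac{y^k}{k!}\,\frac{x^l}{l!}\,\frac{\eta_{n+1}^b}{b!}. \]
The diagonals retain the terms with $k=l$:
\[ D^nH=\sum_{a,b,k}\frac{\partial_p^kf_a\;\partial_q^kg_b}{k!}\;\frac{\eta_0^a}{a!}\,\frac{\eta_1^{k_1}}{k_1!}\cdots\frac{\eta_n^{k_n}}{k_n!}\,\frac{\eta_{n+1}^b}{b!}. \]
Merging the variables $\eta_j$ gives \eqref{E::star}.
\end{proof}

\section{Analytic continuation}

\subsection*{Branches and algebro-resurgence}
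Let $f$ be a holomorphic germ at the origin of $\C^N$. A \emph{branch} of $f$ is a germ obtained from it by continuation along a path. The branches form a connected complex manifold $R_f$, the Riemann domain, with a locally biholomorphic projection $\pi:R_f\to\C^N$.

A path $\gamma:[0,1]\to\C^N$ starting at $0$ is \emph{blocked} if $f$ can be continued along $\gamma|_{[0,s]}$ for all $s<1$, but not along $\gamma$. The \emph{singular set} $\Sigma_f$ is the set of end points of blocked paths. Any branch can be continued along any path that starts at its base point and avoids $\Sigma_f$, since the first failure would produce a blocked path.

\begin{definition}[\cite{GGS}]\label{D::ar}
The germ $f$ is algebro-resurgent if $\Sigma_f$ is a proper algebraic subset of $\C^N$, possibly empty or reducible.
\end{definition}

Properness is implicit in \cite{GGS}. The following is Theorem 4.2 of that paper.

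\begin{theorem}\label{T::main}
If $f,g\in\C\{\xi,q_1,\dots,q_n,p_1,\dots,p_n\}$ are algebro-resurgent, then $f*g$ is convergent and algebro-resurgent.
\end{theorem}

For a non-zero polynomial $P$, write $X_P:=\{P\ne0\}$. We say that $f$ is \emph{continuable off $P$} if $\Sigma_f\subset\{P=0\}$. Let $\cA$ be the class of germs, in any number of variables, that are continuable off some $P$. It contains the algebro-resurgent germs. We first prove that $\cA$ is closed under $*$, which is the form of the theorem established in \cite{LSS}. We then check that every germ in $\cA$ satisfies Definition~\ref{D::ar} to the letter.

\begin{lemma}\label{L::one}
The germ $f$ is continuable off $P$ if and only if some branch of $f$ at a point of $X_P$ can be continued along every path in $X_P$ starting at that point.
\end{lemma}
\begin{proof}
Necessity was noted above. Conversely, $\pi^{-1}(X_P)$ is path-connected, being the complement of a proper analytic subset of $R_f$. So if one branch over $X_P$ has the stated property, all of them have it. By the monodromy theorem, every branch at a point of a ball contained in $X_P$ then extends to that ball. Hence no blocked path ends in $X_P$.
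\end{proof}

\subsection*{Stability under elementary operations}
\begin{lemma}\label{L::elementary}
The class $\cA$ contains $\ell$ and the polynomials. It is closed under products, partial derivatives, and substitutions $h\mapsto h\circ\phi$, where $\phi$ is a polynomial map with dense image and $\phi(0)=0$.
\end{lemma}
\begin{proof}
We apply Lemma~\ref{L::one} to germs at points near the origin. The germ $\ell$ is continuable off $y(1-y)$. If $h_1,h_2$ are continuable off $P_1,P_2$, then $h_1h_2$ is continuable off $P_1P_2$, and the derivatives of $h_1$ are continuable off $P_1$. Finally, $P_1\circ\phi$ is non-zero and $\phi$ maps $X_{P_1\circ\phi}$ into $X_{P_1}$. So $h_1\circ\phi$ is continuable off $P_1\circ\phi$.
\end{proof}

\subsection*{Stability under diagonals}
\begin{proposition}\label{P::diagonal}
If $h\in\C\{x,y,w\}$ belongs to $\cA$, then so does $Dh$.
\end{proposition}
\begin{proof}
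Let $h$ be holomorphic on the polydisc of radius $r$ and continuable off $P$. Write $\lambda=(\eta,w)$ and $\Omega:=\{|\eta|<r^2/2,\ |w_j|<r\}$. For $\lambda\in\Omega$ and $r/2<\rho<r$, termwise integration gives
\begin{equation}\label{E::circle}
Dh(\lambda)=\oint_{|z|=\rho}G(z,\lambda)\,dz,\qquad G(z,\lambda):=\frac{h(z,\eta/z,w)}{2\pi i\,z}.
\end{equation}
In particular, $Dh$ is convergent.

Let $Q(z,\lambda)$ be the product of the distinct irreducible factors of the non-zero polynomial $z^{1+\deg_yP}P(z,\eta/z,w)$. The map $(z,\lambda)\mapsto(z,\eta/z,w)$ sends $X_Q$ into $X_P$, so $G$ can be continued along all paths in $X_Q$. The germs obtained in this way form a covering $R\to X_Q$, on which $G$ is single-valued.

The polynomial $Q$ has degree $m\ge1$ in $z$. Let $\Delta(\lambda)$ be the product of its leading coefficient and its discriminant with respect to $z$. This polynomial is non-zero, because $Q$ is square-free. For $\lambda\in U:=X_\Delta$, the polynomial $Q(\cdot,\lambda)$ has exactly $m$ distinct roots. We shall prove that $Dh$ is continuable off $\Delta$.

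Let $\mu\in U$. Let $c:S^1\to\C$ be a Lipschitz loop avoiding the roots of $Q(\cdot,\mu)$, given together with a closed lift of $c\times\{\mu\}$ to $R$. Suppose that $B\subset U$ is a ball containing $\mu$ such that $c\times B\subset X_Q$; by compactness, every small ball will do. As $B$ is contractible, the lift extends uniquely to $S^1\times B$, and
\[ I_c(\lambda):=\int_cG(z,\lambda)\,dz \]
is holomorphic on $B$. We call the germ of $I_c$ at $\mu$ a \emph{period}. The germs of $I_c$ at the other points of $B$ are then periods too.

A period is unchanged if $c$ is deformed, with its lift, in the complement of the roots of $Q(\cdot,\mu)$. Indeed, the homotopy has compact image, so it also avoids the roots of $Q(\cdot,\lambda)$ for $\lambda$ near $\mu$, and Cauchy's theorem applies for each such $\lambda$.

\begin{lemma}\label{L::ball}
Each $\lambda_0\in U$ is the centre of a ball $B\subset U$ with the following property: every period at a point of $B$ extends to a holomorphic function on $B$, all of whose germs are periods.
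\end{lemma}
\begin{proof}
Surround the roots of $Q(\cdot,\lambda_0)$ by open discs $E_1,\dots,E_m$ with disjoint closures, and let $K:=\C\setminus\bigcup_j E_j$. Choose $B$ so small that, for every $\lambda\in B$, each $E_j$ contains exactly one root of $Q(\cdot,\lambda)$. There are no other roots, so $K\times B\subset X_Q$.

Consider a period at $\mu\in B$, defined by a loop $c$. In each disc $E_j$, push $c$ to the boundary along the rays issuing from the root of $Q(\cdot,\mu)$ in that disc. This deformation avoids the roots, so we may assume that $c$ lies in $K$. Then $c\times B\subset X_Q$, and $I_c$ is the required extension.
\end{proof}

Any path in $U$ can be cut into finitely many pieces, each contained in one of these balls. Hence every period can be continued along every path in $U$. Finally, choose $\mu\in\Omega\cap U$, and choose $\rho\in(r/2,r)$ so that the circle $|z|=\rho$ misses the finitely many roots of $Q(\cdot,\mu)$. By \eqref{E::circle}, the germ of $Dh$ at $\mu$ is a period. Lemma~\ref{L::one} concludes the proof.
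\end{proof}

\begin{corollary}\label{C::closed}
If $f,g\in\C\{\xi,q,p\}$ belong to $\cA$, then so does $f*g$.
\end{corollary}
\begin{proof}
The two factors of $H$ are obtained from $f$ and $g$ by surjective linear substitutions, so $H\in\cA$ by Lemma~\ref{L::elementary}. The operation $D$ preserves $\cA$ by Proposition~\ref{P::diagonal}. The maps $(x,y,w)\mapsto y$ and $(x,y,w)\mapsto(x,x(y-1),w)$ have dense image, so $M$ also preserves $\cA$, by Proposition~\ref{P::merge} and Lemma~\ref{L::elementary}. Now apply Proposition~\ref{P::formula}.
\end{proof}

\subsection*{The singular set is algebraic}
It remains to pass from a singular set contained in a hypersurface to one that is itself algebraic. This step does not involve the $*$-product. It is an instance of the continuity principle of {\sc Hartogs}~\cite{Hartogs}, whose argument we repeat for multivalued functions.

\begin{proposition}\label{P::pure}
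If $f$ is continuable off $P$, then $\Sigma_f$ is a union of irreducible components of $V:=\{P=0\}$.
\end{proposition}
\begin{proof}
We may assume that $P$ is non-constant, square-free and, in suitable linear coordinates $(z,\lambda)$, monic in $z$. Each point $a=(z_0,\lambda_0)$ of $V$ is the centre of arbitrarily small \emph{boxes} $E\times B$, products of a disc and a ball, with two properties. The slice $E\times\{\lambda_0\}$ meets $V$ only at $a$, and $Y\times B$ misses $V$, where the annulus $Y$ is the outer half of $E$.

We claim that \emph{if one slice $E\times\{\mu\}$ of a box misses $\Sigma_f$, then the whole box misses $\Sigma_f$}. Take a branch at a point of $Y\times B$. It can be continued along all paths in $Y\times B$ and, once over $\mu$, along all paths in $E\times\{\mu\}$. By the monodromy theorem, it defines a single-valued function
\[ \varphi=\sum_{k\in\Z}\varphi_k(\lambda)(z-z_0)^k \]
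on $Y\times B$, which extends to a neighbourhood of $E\times\{\mu\}$. For $k<0$, the holomorphic function $\varphi_k$ therefore vanishes near $\mu$, hence on $B$. So $\varphi$ extends to the box. Any other branch over the box can be moved slightly off $V$, and then carried to $Y\times B$ inside the connected set $(E\times B)\setminus V$. Thus it too extends to the box, and no blocked path ends there. This proves the claim.

If $a\notin\Sigma_f$, the claim applies with $\mu=\lambda_0$, so $\Sigma_f$ is closed. If $a\in\Sigma_f$, every slice of every box centred at $a$ meets $\Sigma_f$. Let $V'$ be the part of $V$ where the discriminant of $P$ with respect to $z$ does not vanish. It follows that $\Sigma_f\cap V'$ is dense in $\Sigma_f$. It is also open in $V'$, because each slice of a box centred at a point of $V'$ contains just one point of $V$.

For each irreducible component $W$ of $V$, the set $W\cap V'$ is Zariski-open in $W$, and non-empty since $P$ is monic. Such a subset of an irreducible variety is connected and dense in the classical topology~\cite[(2.33) and (4.16)]{Mumford}. So $W\cap V'$ is either contained in $\Sigma_f$ or disjoint from it. Taking closures, we see that $\Sigma_f$ is the union of the components of the first kind.
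\end{proof}

Corollary~\ref{C::closed} and Proposition~\ref{P::pure} together prove Theorem~\ref{T::main}.

\subsection*{The hypergeometric example}
The proof yields an equation for a hypersurface containing $\Sigma_{f*g}$, by $2n+1$ successive discriminants. For instance, take $n=1$, $f=(1+p)^{\alpha}$ and $g=(1+q)^{\alpha'}$. As these do not depend on $\xi$, the convolutions merely rename a variable, and
\[ f*g=D\big[(1+p+y)^{\alpha}(1+q+x)^{\alpha'}\big] \]
with $\eta=\xi$. Here $Q=z\,(z+1+q)\,\big((1+p)z+\xi\big)$, and $\Delta$ vanishes exactly when
\[ \xi\,(1+p)(1+q)\,\big((1+p)(1+q)-\xi\big)=0. \]
This agrees with \cite{GGS}, where $f*g$ is shown to be $fg$ times a Gauss hypergeometric function of $\xi/((1+p)(1+q))$.

\section{Outlook}

The Moyal product, which is also treated in \cite{LSS}, needs no further argument. The computation of Proposition~\ref{P::formula} shows that its Borel dual is $M^{2n+1}D^{2n}$ applied to
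\[ f\big(\eta_0,\,q-\tfrac12y',\,p+\tfrac12y\big)\;g\big(\eta_{2n+1},\,q+x,\,p+x'\big), \]
the diagonals being taken in the pairs $(x_j,y_j)$ and $(x'_j,y'_j)$. So this product also preserves algebro-resurgence.

More generally, the proof of Corollary~\ref{C::closed} applies to any class of series that has the properties of Lemma~\ref{L::elementary} and is closed under diagonals. By the work of {\sc Lipshitz}~\cite{Lipshitz1,Lipshitz2}, one such class is that of holonomic series, in the sense of series whose partial derivatives span a finite-dimensional space over the rational functions. These are therefore closed under $*$, as was announced in \cite{GGS}.

Our argument locates the singularities but says nothing about their nature, and the iterated discriminants may have superfluous factors. It also relies on there being finitely many roots in Lemma~\ref{L::ball}, so it does not cover the larger algebras of endlessly continuable germs envisaged in \cite{GGS}.

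\end{document}
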